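\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsthm,amsmath,amssymb,enumitem}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newenvironment{clproof}{\begin{list}{}{\setlength{\leftmargin}{3mm}}\item {\it Proof.} }{\hfill$\lozenge$\end{list}}
\newcommand{\LOCAL}{\textsf{LOCAL}}
\newcommand{\CONGEST}{\textsf{CONGEST}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\Sieve}{\mathsf{Sieve}}

\title{Round-optimal distributed approximation schemes for weighted problems on minor-free networks with small messages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \CONGEST{} model, the vertices of an $n$-vertex network communicate in rounds by messages of $O(\log n)$ bits.
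For every fixed $h$ and $\varepsilon>0$, we present deterministic $O(\log^* n)$-round algorithms that compute $(1\pm\varepsilon)$-approximate solutions to the weighted versions of \textsc{Dominating Set}, \textsc{Vertex Cover}, \textsc{Independent Set}, and \textsc{Maximum Cut} on $K_h$-minor-free networks.
This matches the known $\Omega(\log^* n)$ lower bound, which already holds for unweighted cycles and messages of unbounded size.
For weighted \textsc{Independent Set}, this round complexity was known in \CONGEST{} on trees.
For weighted \textsc{Dominating Set}, earlier approximation schemes used polylogarithmically many rounds and unbounded messages.

We obtain these results from two tools.
The first removes an $\varepsilon$-fraction of the total edge cost of a minor-free network, in $O(\log^* n)$ rounds, and leaves a graph of bounded tree-depth.
The second shortens domination constraints whenever the parts it drops are too numerous for a cheap solution to hit.
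It runs in a constant number of rounds, and on its own it gives a constant-factor approximation for weighted \textsc{Dominating Set}.
\end{abstract}

\section{Introduction}

In a distributed optimization problem, the input graph is also the communication network.
Each vertex is a processor that talks to its neighbors in synchronous rounds, and it must eventually decide whether it belongs to the solution.
Messages may be arbitrarily long in the \LOCAL{} model, and they have $O(\log n)$ bits in the \CONGEST{} model.
A basic question is which problems become harder under this restriction.

Our main example is the following problem, which models placing servers so that every processor has one within reach.

\medskip
\noindent
\fbox{\parbox{0.97\textwidth}{
\textsc{Minimum Weight Dominating Set}\\
\textbf{Input:} A network $G$ in which each vertex $v$ knows its weight $w(v)$\\
\textbf{Task:} Find a set $X\subseteq V(G)$ of minimum weight that meets the closed neighborhood of every vertex
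}}
\medskip

On general networks the two models are far apart.
Covering and packing problems have $(1\pm\varepsilon)$-approximations in polylogarithmically many \LOCAL{} rounds~\cite{GKM}, whereas even a $(\frac12+\varepsilon)$-approximate independent set requires nearly linearly many \CONGEST{} rounds~\cite{EGK}.

Much faster algorithms exist on planar networks.
Czygrinow, Ha\'n\'ckowiak, and Wawrzyniak~\cite{CHW} gave deterministic $O(\log^* n)$-round \LOCAL{} approximation schemes for weighted independent sets and unweighted dominating sets.
Their method extends to networks excluding any fixed minor~\cite{ASS,CHWW}.
For weighted dominating sets in such networks, Czygrinow and Ha\'n\'ckowiak~\cite{CH} gave a \LOCAL{} scheme with polylogarithmically many rounds.
All of these algorithms collect an entire cluster at one vertex, which takes long messages.

Chang and Su~\cite{CS} began a program of closing this gap between the models on minor-free networks.
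Using expander decompositions, they obtained randomized \CONGEST{} schemes with polylogarithmically many rounds for several problems, including unweighted independent sets and weighted matchings.
Chang~\cite{Chang} then reached the optimal dependence on $n$ for several unweighted problems.

\begin{theorem}[\cite{Chang}]\label{thm:chang}
On networks excluding a fixed minor, a $(1-\varepsilon)$-approximate maximum cardinality independent set can be computed deterministically in $O(\varepsilon^{-1}\log^* n)+\varepsilon^{-O(1)}$ \CONGEST{} rounds.
\end{theorem}

These results leave open both vertex weights and domination.
For weighted independent sets, Faour and Kuhn~\cite{FK} gave an $O(\varepsilon^{-1}\log^* n)$-round scheme on trees, and constant-factor approximations on networks of bounded arboricity.
For weighted dominating sets, Dory, Ghaffari, and Ilchi~\cite{DGI} gave a constant-factor approximation in $O(\log\Delta)$ rounds on networks of bounded arboricity and maximum degree $\Delta$; see also~\cite{AF}.

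Our first result closes the gap for these problems, for every fixed $\varepsilon$.

\begin{theorem}\label{thm:main}
For every integer $h$ and every $\varepsilon>0$, there are deterministic \CONGEST{} algorithms that, on $n$-vertex $K_h$-minor-free networks, take $O_{h,\varepsilon}(\log^* n)$ rounds and compute
\begin{enumerate}[label=(\roman*)]
\item a dominating set, and a vertex cover, of weight at most $1+\varepsilon$ times the minimum;
\item an independent set, and a cut, of weight at least $1-\varepsilon$ times the maximum.
\end{enumerate}
\end{theorem}

For cuts, the weights are on the edges.
To our knowledge, the bound for dominating sets is new even for planar networks in the \LOCAL{} model.
The hidden constants are computable, but we give no explicit bound on them.
In particular, we do not match the dependence on $\varepsilon$ in Theorem~\ref{thm:chang}.

The result for independent sets is a case of a meta-theorem, which also covers, for example, maximum weight induced forests and induced $k$-colorable subgraphs.

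\begin{theorem}\label{thm:meta}
Let $\Pi$ be a class of graphs that is definable in monadic second-order logic, contains $K_1$, and is closed under induced subgraphs and disjoint unions.
On $K_h$-minor-free networks, a set $X$ with $G[X]\in\Pi$ whose weight is at least $1-\varepsilon$ times the maximum can be computed deterministically in $O_{h,\varepsilon,\Pi}(\log^* n)$ \CONGEST{} rounds.
\end{theorem}

Another line of work studies dominating sets in a constant number of rounds~\cite{LPW,Waw,ASS,CHWW,KSV}.
Recently, Amiri and Siebertz~\cite{AS} reached the ratio $7+\varepsilon$ on planar networks in the \LOCAL{} model.
These results concern the cardinality of the solution.
We obtain a constant ratio with weights and small messages.

\begin{theorem}\label{thm:constant}
On $K_h$-minor-free networks, an $O_h(1)$-approximate minimum weight dominating set can be computed deterministically in $O_h(1)$ \CONGEST{} rounds.
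\end{theorem}

\subsection{Dropping abundant parts}

The idea of dropping abundant parts appears in the algorithm of An, Im, Kim, and Lee~\cite{AIKL} for \textsc{$\mathcal F$-subgraph-free Edge Deletion} on graphs with a product structure.
They observe that when a component $C$ of a forbidden graph $F$ has many well-separated copies, no small solution destroys them all, so $F$ may be replaced by $F\setminus V(C)$.
Once no component is abundant, they discard the irrelevant layers of the graph and solve an instance of bounded tree-width exactly.

Our algorithm for dominating sets has a similar outline.
A vertex $u$ demands that the solution meet $N[u]$.
Suppose many demands share a small set $B$, and their parts outside $B$ are too expensive to hit.
Then we drop those parts and demand that the solution meet $B$.
Once nothing is abundant, all remaining demands can be satisfied one by one for a constant multiple of the optimum.
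After discarding irrelevant vertices, we can therefore afford to cut a small fraction of the instance.
The next theorem does this and leaves an instance that can be solved exactly.

\begin{theorem}\label{thm:decomp}
For every $h$ and $\eta>0$ there is an integer $D$ with the following property.
Given a $K_h$-minor-free network $G$ with nonnegative edge costs $\mu$, one can compute, deterministically in $O_{h,\eta}(\log^* n)$ \CONGEST{} rounds, a set $Z\subseteq E(G)$ such that $\mu(Z)\le\eta\,\mu(E(G))$ and $G-Z$ has tree-depth at most $D$.
\end{theorem}

The existence of $Z$ follows from the fractional tree-depth fragility of minor-free graphs~\cite{DS}.
Our contribution is to find it locally with small messages.

The main obstacle is to detect abundance.
A vertex of large degree cannot send its neighborhood to anyone, so it must choose a few neighbors to report.
An orientation of bounded out-degree would provide a good choice, but computing one takes $\Omega(\log n)$ rounds even on trees~\cite{BE}.
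We show that a weaker object suffices and can be found in constant time.
Define the \emph{price} of a vertex $u$ as $c(u)=\min_{s\in N[u]}w(s)$.

\begin{theorem}\label{thm:lists}
For every $h$ there are constants $d$ and $\kappa$ with the following property.
On a vertex-weighted $K_h$-minor-free network, in $O_h(1)$ deterministic \CONGEST{} rounds, each vertex $u$ can compute a list $A_u$ of at most $d$ distinct vertices of $N[u]$ such that every dominating set $X$ satisfies
\[
\sum_{u\,:\,A_u\cap X=\emptyset}c(u)\le\kappa\,w(X).
\]
\end{theorem}

\subsection{Tightness of Theorem~\ref{thm:main}}

No deterministic \LOCAL{} algorithm finds an independent set of size $\Omega(n)$ on the $n$-vertex cycle in $o(\log^* n)$ rounds~\cite{CHW,LW}.
For small $\varepsilon$, a $(1\pm\varepsilon)$-approximate solution to any of our four problems on an unweighted cycle gives such a set after $O(1)$ further rounds.
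It suffices to find $\Omega(n)$ vertices that induce components with at most two vertices.
\begin{itemize}
\item For a dominating set or a vertex cover, take its complement.
\item For a cut, take the vertices on a fixed side that have a neighbor on the other side.
\end{itemize}
Thus, for fixed $h\ge4$ and small fixed $\varepsilon$, all four problems have deterministic round complexity $\Theta(\log^* n)$ in both models.

\subsection{Related works}

\subparagraph{Clustering.}
Section~\ref{sec:cluster} uses the star contraction algorithm of~\cite{CHW}.
Deterministic \CONGEST{} clusterings for minor-free networks were given by Levi, Medina, and Ron~\cite{LMR} and by Chang~\cite{Chang}, with running times involving $\log n$ or $\log\Delta$.
We avoid these terms by using the frequent-item summary of Misra and Gries~\cite{MG}, which is known to be mergeable~\cite{ACHPWY}.

\subparagraph{Games on sparse graphs.}
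The rule for removing vertices in Section~\ref{sec:peel} is the splitter strategy of Grohe, Kreutzer, and Siebertz~\cite{GKS}.
Their game has a fixed radius, while our radius grows from step to step.
Alternating vertex removals with decompositions of summable error is an idea from Dvo\v{r}\'ak's Baker game~\cite{Dvo}.

\subparagraph{Sunflowers and voting.}
Our rule for shortening demands is a weighted, approximate form of the sunflower rule.
Related rules, together with the removal of twins, appear in kernels for domination~\cite{PRS,Drange} and in approximation schemes for subgraph hitting~\cite{DLPSXZ}.
Voting for a neighbor of largest residual degree is a standard step in constant-round algorithms~\cite{LPW,Waw}, and short sequences of common neighbors are used in~\cite{CHWW,KSV}.
Our analysis of repeated voting (Lemma~\ref{lem:vote}) appears to be new.

\subparagraph{Exact distributed algorithms.}
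Li~\cite{Li} solved several problems exactly on networks of bounded tree-width, in a number of \CONGEST{} rounds equal to the diameter times a polylogarithmic factor.
This applies to planar clusters of small diameter, but minor-free graphs of diameter two can have unbounded tree-width.
We use the constant-round algorithm of Fomin, Fraigniaud, Montealegre, Rapaport, and Todinca~\cite{FFMRT} for bounded tree-depth.

\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation and recalls the tools we need.
Section~\ref{sec:apply} derives Theorems~\ref{thm:main}, \ref{thm:meta}, and~\ref{thm:constant} from Theorems~\ref{thm:decomp} and~\ref{thm:lists}.
These two are proved in Sections~\ref{sec:decomp} and~\ref{sec:lists}, which can be read independently.
Section~\ref{sec:conclude} poses two questions.

\subsection*{Model of Computation}
Vertices have distinct $O(\log n)$-bit identifiers and unlimited local computation.
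They know $h$, the accuracy parameter, and a polynomial upper bound on $n$ and on the identifiers.
Vertex weights are positive integers, edge costs are nonnegative integers, and both are at most $n^{O(1)}$.
A constant number of identifiers and sums of weights can therefore cross an edge in $O(1)$ rounds.
No embedding or decomposition of the network is given.

\section{Preliminaries}\label{sec:prelim}

\subparagraph{Basic graph notions.}
Graphs are simple, and they are finite except in the proof of Lemma~\ref{lem:config}.
We write $[k]=\{1,\dots,k\}$, and $N[v]$ is the closed neighborhood of $v$.
A vertex set is \emph{connected} if it induces a connected subgraph.
Weights, costs, and prices extend to sets by summation.
When a list appears in a set operation, it stands for the set of its entries.
For a nonempty vertex set $B$, let $m(B)=\min_{s\in B}w(s)$.

\subparagraph{Minor-free graphs.}
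Throughout, $h\ge4$ is fixed and $G$ is $K_h$-minor-free.
By Mader's theorem~\cite{Mader}, there is an integer $\rho=\rho(h)\ge1$ such that every $K_h$-minor-free graph $H$ has at most $\rho|V(H)|$ edges.
We put
\[
d=2\rho\qquad\text{and}\qquad\gamma=d!\cdot2^{2d^2(\rho+1)}.
\]
Since the edge bound holds for all subgraphs, every $K_h$-minor-free graph has an orientation with out-degrees at most $\rho$~\cite{Hakimi}.
We fix one for $G$ and use it only in the analysis.
Let $N^+[u]$ consist of $u$ and its out-neighbors.
Then $|N^+[u]|\le\rho+1$, and
\begin{equation}\label{eq:orient}
\text{for each $s$, all but at most $\rho$ vertices $u\in N[s]$ satisfy $s\in N^+[u]$.}
\end{equation}
We need two standard consequences of sparsity.

\begin{lemma}\label{lem:sparse}
Let $Y\subseteq V(G)$.
\begin{enumerate}[label=(\roman*)]
\item A family of pairwise disjoint connected subsets of $V(G)\setminus Y$, each with at least $d$ neighbors in $Y$, has at most $|Y|$ members.
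\item Suppose some vertices $u$ are each assigned a set $R(u)\subseteq N[u]$ of size at most $d$.
Then at most $\gamma|Y|$ nonempty lists of distinct vertices of $Y$ are contained in one of the sets $R(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), contract each of the $q$ members to a vertex.
Counting edges gives $2\rho q\le\rho(q+|Y|)$, so $q\le|Y|$.

For (ii), let $J$ be the graph on $Y$ in which two vertices are adjacent if some $R(u)$ contains both.
Choose one such $u$ as the \emph{witness} of each edge.
A vertex witnesses at most $d^2$ edges.
Let $Y'\subseteq Y$.
For each vertex outside $Y'$ that witnesses an edge of $J[Y']$, pick one such edge and contract the witness into one of its ends.
The picked edges are distinct and form a minor of $G$ on $Y'$, so there are at most $\rho|Y'|$ such witnesses.
Hence $J[Y']$ has at most $d^2(\rho+1)|Y'|$ edges.
Thus $J$ is $2d^2(\rho+1)$-degenerate and has at most $2^{2d^2(\rho+1)}|Y|$ nonempty cliques.
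Each list in question is an ordering of a clique of size at most $d$.
\end{proof}

\subparagraph{Tree-depth.}
The \emph{tree-depth} of the empty graph is $0$, and that of a disconnected graph is the maximum over its components.
For a connected graph $H$, it is one plus the minimum tree-depth of $H\setminus v$ over all vertices $v$.
A graph of tree-depth at most $D$ has no path on $2^D$ vertices.

The next result is essentially from~\cite{FFMRT}.
We recall the argument, since we use a version with labels and several free variables.
Labels come from a fixed finite set and are placed on vertices and on ordered pairs of adjacent vertices.

\begin{lemma}[\cite{FFMRT}]\label{lem:exact}
Let $\varphi(X_1,\dots,X_r)$ be a monadic second-order formula whose free variables are vertex sets or edge sets.
On a labeled network of tree-depth at most $D$ with weight functions $w_1,\dots,w_r$, each component can find sets satisfying $\varphi$ in that component and minimizing (or maximizing) $\sum_iw_i(X_i)$, in $O_{D,\varphi}(1)$ deterministic \CONGEST{} rounds.
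\end{lemma}
\begin{proof}
Every connected subgraph has diameter less than $2^D$, so disjoint connected subgraphs can elect leaders in parallel in constant time.
We build a depth-first search tree of each component, starting from an elected root.
In each phase, every component of the unplaced vertices finds its deepest placed neighbor $p$ and attaches one of its own vertices adjacent to $p$ as a child of $p$.
The tree is a subgraph, so there are fewer than $2^D$ phases.

The root paths are the bags of a tree-decomposition of width less than $2^D$, and each vertex learns its labeled bag in constant time.
The dynamic program for monadic second-order optimization~\cite{ALS} has tables with $O_{D,\varphi}(1)$ entries, each a sum of weights.
Each vertex computes its table from those of its children and sends it to its parent.
The optimal choices are then passed back down.
\end{proof}

\section{Solving weighted problems using the decomposition}\label{sec:apply}

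In this section we assume Theorems~\ref{thm:decomp} and~\ref{thm:lists}, the latter with $d=2\rho$.
We begin with the maximization problems, where the total weight is already proportional to the optimum $\opt$.

\begin{proof}[Proof of Theorems~\ref{thm:meta} and~\ref{thm:main}(ii)]
Every edgeless graph is in $\Pi$, and $G$ is $(2\rho+1)$-colorable, so $w(V(G))\le(2\rho+1)\opt$.
Put $\mu(uv)=\min\{w(u),w(v)\}$.
Charging each edge to its tail gives $\mu(E(G))\le\rho\,w(V(G))$.
Apply Theorem~\ref{thm:decomp} with $\eta=\varepsilon/(\rho(2\rho+1))$, and let $Y$ contain a lightest end of each edge of $Z$.
Then $w(Y)\le\varepsilon\,\opt$, and $G\setminus Y$ has bounded tree-depth.
Solve each of its components by Lemma~\ref{lem:exact}.
By the closure properties of $\Pi$, the union of these solutions is feasible and has weight at least $\opt-w(Y)$.

For independent sets, let $\Pi$ be the class of edgeless graphs.
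For cuts, let $\mu$ be the edge weights, take $\eta=\varepsilon/2$, and find a maximum cut of $G-Z$ by Lemma~\ref{lem:exact}.
Since $\opt\ge\mu(E(G))/2$, the loss is at most $\mu(Z)\le\varepsilon\,\opt$.
\end{proof}

From now on, $\opt$ is the minimum weight of a dominating set.
A \emph{demand system} is a set $U\subseteq V(G)$ of \emph{hosts}, with one nonempty \emph{demand} $S_u\subseteq N[u]$ for each $u\in U$.
The \emph{price} of this demand is $c_u=m(S_u)$.
A \emph{solution} is a vertex set that meets every demand.

\begin{lemma}\label{lem:reduce}
For every $\delta\in(0,1]$, one can compute in $O_h(1)$ rounds a demand system such that
\begin{enumerate}[label=(\alph*)]
\item every solution is a dominating set of $G$,
\item some solution has weight at most $(1+\delta)\opt$, and
\item the total price of the demands is $O_{h,\delta}(\opt)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\beta>0$ with $(1+\beta)^{2^d}\le1+\delta$.
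Let $\tau_{d+1}=1$, and for $k=d,\dots,1$ let
\[
\tau_k=d^2\gamma\tau_{k+1}+\frac{\kappa+d\gamma\tau_{k+1}}{\beta}.
\]

\subparagraph{Algorithm.}
Initially, every vertex $u$ hosts the \emph{original} demand $N[u]$, together with the list $A_u$ from Theorem~\ref{thm:lists}.
We view a list as an injective map from a subset of $[d]$ into its demand.

There is one stage for each nonempty $I\subseteq[d]$, in order of nonincreasing size.
Consider the demands whose lists are defined on all of $I$, and partition them into \emph{$I$-groups} according to the restriction of the list to $I$.
The common restriction $B$ is the \emph{core} of the group.
The group is \emph{abundant} if its total price is at least $\tau_{|I|}\,m(B)$.
In stage $I$, every abundant $I$-group is replaced by the single demand $B$.
The new demand is placed at one of the hosts of the group, and its list is $B$, with domain $I$.

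\subparagraph{Round complexity.}
In each stage, a host belongs to at most one group.
It sends its core $B$, the value $m(B)$, and its price to the first vertex of $B$, which lies in its closed neighborhood.
That vertex sees the whole group and tells each host the outcome.
There are fewer than $2^d$ stages.

\subparagraph{Correctness.}
Each deleted demand contains the demand that replaces it, which gives (a).
We also have the following property.
\begin{itemize}
\item[($\star$)] At all times after stage $I$, each $I$-group with core $B$ has total price less than $\tau_{|I|}\,m(B)$.
\end{itemize}
It holds right after the stage because $\tau_{|I|}>1$.
It persists because no list created later is defined on all of $I$.

Fix a minimum weight dominating set $X_0$.
Call an original demand \emph{bad} if its list avoids $X_0$.
By Theorem~\ref{thm:lists}, the bad demands have total price at most $\kappa\,\opt$.
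If $X\supseteq X_0$ is a solution of the current system, then every current demand whose list avoids $X$ is bad, since a non-original demand equals the set of entries of its list.

\begin{claim}\label{claim:abundant}
If $X\supseteq X_0$ is a solution before stage $I$, then some superset of $X$ of weight at most $(1+\beta)w(X)$ is a solution after it.
\end{claim}
\begin{clproof}
Let $k=|I|$, let $\mathcal B$ be the set of those cores of abundant $I$-groups that avoid $X$, and let $M=\sum_{B\in\mathcal B}m(B)$.
Adding a lightest vertex of each $B\in\mathcal B$ to $X$ gives a solution.
So it suffices to prove $M\le\beta w(X)$.

Let $\mathcal P$ be the set of pairs $(B,x)$ such that $B\in\mathcal B$, $x\in X$, and some list in the group of $B$ contains $x$.
That list has $x$ at a position $i\notin I$, and stage $I\cup\{i\}$ is already over.
By ($\star$), the demands in the group of $B$ whose lists contain $x$ have total price at most $d\tau_{k+1}m(B\cup\{x\})$.
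All demands of these groups that are not counted by a pair are bad.
Therefore
\[
\tau_kM\le\kappa\,\opt+d\tau_{k+1}\sum_{(B,x)\in\mathcal P}m(B\cup\{x\}).
\]
For an integer $\theta\ge1$, let $X_\theta=\{x\in X:w(x)\ge\theta\}$ and $\mathcal B_\theta=\{B\in\mathcal B:m(B)\ge\theta\}$.
Apply Lemma~\ref{lem:sparse}(ii), where $R(u)$ is the list at $u$ and $Y$ is the union of $X_\theta$ and the members of $\mathcal B_\theta$.
Distinct pairs $(B,x)$ give distinct lists, so at most $\gamma(|X_\theta|+d|\mathcal B_\theta|)$ pairs satisfy $m(B\cup\{x\})\ge\theta$.
Summing over $\theta$ and using $\opt\le w(X)$, we obtain
\[
\tau_kM\le\kappa\,w(X)+d\gamma\tau_{k+1}\bigl(w(X)+dM\bigr).
\]
By the choice of $\tau_k$, this gives $M\le\beta w(X)$.
\end{clproof}

Applying the claim at every stage gives a solution $X^*\supseteq X_0$ of the final system with $w(X^*)\le(1+\delta)\opt$, which proves (b).
Each final demand is bad or belongs to an $\{i\}$-group whose core is a vertex of $X^*$.
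By ($\star$), the total price is at most $\kappa\,\opt+d\tau_1w(X^*)$, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Apply Lemma~\ref{lem:reduce} with $\delta=1$, and let each host select a lightest vertex of its demand.
\end{proof}

A demand may still contain many interchangeable vertices.
We discard most of them before applying the decomposition.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We may assume $\varepsilon\le1$.
Apply Lemma~\ref{lem:reduce} with $\delta=\varepsilon/4$, and let $P$ be the total price.

\subparagraph{Algorithm.}
Each vertex $s$ sorts $L(s)=\{u\in U:s\in S_u\}$ by nondecreasing price.
It \emph{ignores} the longest initial segment of total price at most $\delta w(s)$.
Let $L'(s)$ be the rest.
We call $s$
\begin{itemize}
\item \emph{idle} if $L'(s)=\emptyset$,
\item \emph{small} if $1\le|L'(s)|\le\rho$ and $c_u\ge\delta w(s)/(2\rho)$ for all $u\in L'(s)$, and
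\item \emph{large} otherwise.
\end{itemize}
Among small vertices with the same set $L'(s)$, we choose a lightest one as their \emph{representative}.
Large vertices and representatives are \emph{active}.
A \emph{link} is a pair $(u,s)$ with $s$ active and $u\in L'(s)$, and its cost is $c_u$.
The cost $\mu(e)$ of an edge $e$ is the total cost of the at most two links between its ends.

\begin{claim}\label{claim:links}
We have $\mu(E(G))=O_{h,\delta}(\opt)$.
\end{claim}
\begin{clproof}
Let $s$ be large.
We first show that deleting any $\rho$ or fewer members of $L(s)$ leaves total price at least $\delta w(s)/2$.
Let $K$ consist of the ignored segment and the first member of $L'(s)$, so that $K$ has price greater than $\delta w(s)$.
If $|L'(s)|>\rho$, then $K$ avoids the $\rho$ last members of $L(s)$, and the assertion follows.
Otherwise, every member of $K$ has price less than $\delta w(s)/(2\rho)$, and it follows again.
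By~\eqref{eq:orient}, the hosts $u$ with $s\in N^+[u]$ thus have total price at least $\delta w(s)/2$.
Hence the large vertices have total weight at most $2(\rho+1)P/\delta$.

A representative $s$ satisfies $w(s)\le(2\rho/\delta)\min_{u\in L'(s)}c_u$, and distinct representatives have distinct sets $L'(s)\subseteq N[s]$.
Apply Lemma~\ref{lem:sparse}(ii) with $R(s)=L'(s)$ and $Y=\{u\in U:c_u\ge\theta\}$, and sum over $\theta\ge1$.
This shows that the representatives have total weight at most $2\rho\gamma P/\delta$.

Finally, the links $(u,s)$ with $s\in N^+[u]$ cost at most $(\rho+1)P$ in total.
Each active vertex $s$ has at most $\rho$ other links $(u,s)$, each of cost $c_u\le w(s)$.
So $\mu(E(G))=O_{h,\delta}(P)$, and Lemma~\ref{lem:reduce}(c) completes the proof.
\end{clproof}

By the claim, we can apply Theorem~\ref{thm:decomp} with a constant $\eta=\eta(h,\delta)$ for which $\mu(Z)\le\delta\,\opt$.
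A set $Y$ \emph{serves} a host $u$ if there is a link $(u,s)$ with $s\in Y$ such that $s=u$ or $us\notin Z$.
Using Lemma~\ref{lem:exact} on $G-Z$, with hosts and links recorded as labels, we find a set $Y$ minimizing
\[
\Phi(Y)=w(Y)+\sum_{u\in U\text{ not served by }Y}c_u.
\]
We output $Y$ together with a lightest vertex of $S_u$ for each unserved host $u$.

\subparagraph{Round complexity.}
To choose representatives, each small vertex $s$ sends $L'(s)$ and $w(s)$ to the member of $L'(s)$ with the least identifier, which makes the choice.
Apart from the call to Theorem~\ref{thm:decomp}, every step takes $O_{h,\varepsilon}(1)$ rounds.

\subparagraph{Correctness.}
The output meets every demand, so it is a dominating set.
Its weight is at most $\Phi(Y)$.
Let $X^*$ be the solution from Lemma~\ref{lem:reduce}(b).
Form $Y^*$ from $X^*$ by removing idle vertices and replacing small vertices by their representatives.
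Then $w(Y^*)\le w(X^*)$.
Each host $u$ lies in $L(s)$ for some $s\in X^*$.
If $Y^*$ does not serve $u$, then either $s$ ignores $u$, or $u$ has a link along an edge of $Z$.
Consequently,
\[
\Phi(Y)\le\Phi(Y^*)\le(1+\delta)w(X^*)+\mu(Z)\le\bigl((1+\delta)^2+\delta\bigr)\opt\le(1+\varepsilon)\opt.
\]

\subparagraph{Vertex covers.}
Delete the isolated vertices.
For each edge $uv$, where $u$ has the smaller identifier, add a vertex $z_{uv}$ of weight $w(u)$ adjacent to $u$ and $v$.
The new graph is $K_h$-minor-free because $h\ge4$, and $u$ can simulate $z_{uv}$ with constant overhead.
Every vertex cover dominates the new graph.
Conversely, replacing each $z_{uv}$ by $u$ turns a dominating set into a vertex cover of no larger weight.
So the result for dominating sets applies.
\end{proof}

\section{Decomposing minor-free networks into parts of bounded tree-depth}\label{sec:decomp}

In this section we prove Theorem~\ref{thm:decomp}.
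We first compute clusters of bounded radius.
We then show that alternately clustering and removing a few vertices per cluster exhausts the graph in a bounded number of steps.

\subsection{Clustering with small messages}\label{sec:cluster}

\begin{lemma}\label{lem:cluster}
For every $\eta\in(0,\frac12]$ there is $R(\eta)=\eta^{-O_h(1)}$ with the following property.
In $O_{h,\eta}(\log^* n)$ rounds, one can partition a $K_h$-minor-free network with edge costs $\mu$ into clusters, each with a rooted spanning tree of depth at most $R(\eta)$, so that the edges between clusters carry at most an $\eta$-fraction of the total cost.
\end{lemma}
\begin{proof}
Start with singletons.
We describe one iteration.
Let $\Gamma$ be the current cost of the edges between clusters.
Write $\mu(Q,Q')$ for the cost of the edges between distinct clusters $Q$ and $Q'$, and put $\partial(Q)=\sum_{Q'}\mu(Q,Q')$.
Contracting the clusters gives a $K_h$-minor-free graph, which has an orientation with out-degrees at most $\rho$.
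Hence $\sum_Q\max_{Q'}\mu(Q,Q')\ge\Gamma/\rho$.

Each cluster $Q$ estimates the vector $(\mu(Q,Q'))_{Q'}$ from the leaves of its tree upward.
A vertex adds the vectors received from its children to the vector of its own incident edges.
While the sum has at least $4\rho$ positive entries, it picks $4\rho$ of them and subtracts their minimum from each.
It then passes on the fewer than $4\rho$ positive entries.
Every subtraction reduces $4\rho$ entries equally, so each coordinate loses at most $\partial(Q)/(4\rho)$ overall.

The cluster \emph{points} to the cluster with the largest positive entry at the root, if there is one.
Give a pointer from $Q$ to $Q'$ the cost $\mu(Q,Q')$.
The total cost of the pointers is at least
\[
\sum_Q\Bigl(\max_{Q'}\mu(Q,Q')-\frac{\partial(Q)}{4\rho}\Bigr)\ge\frac{\Gamma}{\rho}-\frac{2\Gamma}{4\rho}=\frac{\Gamma}{2\rho}.
\]

The algorithm of Cole and Vishkin~\cite{CV} colors the clusters with six colors in $O(\log^* n)$ steps, so that the ends of each pointer get different colors.
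In each step, a cluster only reads the current color of the cluster it points to.
It can do this along its tree.

Next we mark each cluster as a \emph{center} or a \emph{leaf}.
A pointer is \emph{good} if it goes from a leaf to a center.
Under independent uniform marks, the good pointers have expected cost at least $\Gamma/(8\rho)$.
We fix the marks one color at a time, never decreasing the conditional expectation.
Clusters of the same color share no pointer, so they can decide simultaneously.
Each of them only compares two sums over its boundary edges.

The good pointers form disjoint stars, and we merge each star into one cluster.
This reduces $\Gamma$ to at most $(1-\frac1{8\rho})\Gamma$.
If the old trees had depth at most $r$, then a breadth-first search from the root of the center gives a tree of depth at most $3r+1$.
So $\lceil8\rho\ln(1/\eta)\rceil$ iterations suffice.
\end{proof}

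\subsection{From bounded radius to bounded tree-depth}\label{sec:peel}

The following definition describes what a long run of our algorithm would leave in the graph.

\begin{definition}\label{def:config}
Let $R_1,R_2,\dots$ be nonnegative integers.
An \emph{$\ell$-configuration} is a $K_h$-minor-free graph with specified vertices $v_1,\dots,v_\ell$ that is the union of specified paths $P_{ij}$, for $1\le i\le j\le\ell$, such that
\begin{enumerate}[label=(C\arabic*)]
\item $P_{ij}$ joins $v_i$ to $v_j$ and has length at most $R_i$,
\item for each $i$, the union $T_i$ of the paths $P_{ij}$ with $j\ge i$ is a tree, and
\item $P_{ij}$ is disjoint from $T_k$ whenever $k>j$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:config}
For every sequence $R_1,R_2,\dots$, there is an $\ell$ for which no $\ell$-configuration exists.
\end{lemma}
\begin{proof}
Suppose not.
For each $\ell$ there are finitely many $\ell$-configurations up to isomorphism, and each restricts to an $(\ell-1)$-configuration.
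By K\H{o}nig's lemma, there is an infinite system of paths $P_{ij}$ satisfying (C1)--(C3), in whose union every finite subgraph is $K_h$-minor-free.
Root $T_i$ at $v_i$, so that it has depth at most $R_i$.
The vertices $v_j$ are distinct by (C3).

Let $J_0$ be the set of positive integers and let $i_1=1$.
For $a=1,\dots,h$, do the following.
Call $v_j$ \emph{marked} if $j\in J_{a-1}$ and $j\ge i_a$.
Let $s_a$ be a deepest vertex of $T_{i_a}$ with infinitely many marked descendants.
The subtree of each child of $s_a$ contains finitely many marked vertices, so infinitely many of these subtrees contain one.
Choose one marked vertex $v_j$ in each of them, and let $J_a\subseteq J_{a-1}$ be the infinite set of chosen indices.
For $j\in J_a$, let $L_{a,j}$ be the tree path from $v_j$ to the corresponding child of $s_a$.
For fixed $a$, these paths are pairwise disjoint.
Finally, put $i_{a+1}=1+\min J_a$, which exceeds $i_a$.

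The vertex $s_a$ lies on $P_{i_a,\min J_a}$.
By (C3), it lies in no $T_{i_b}$ with $b>a$, so $s_1,\dots,s_h$ are distinct.
For $j\in J_h$, the set $L_j=\bigcup_{a\in[h]}V(L_{a,j})$ is finite and connected, and it contains a neighbor of every $s_a$.
Each vertex belongs to at most $h$ of the sets $L_j$.
We can therefore greedily choose $h$ pairwise disjoint sets $L_j$ that avoid $s_1,\dots,s_h$.
They give a $K_{h,h}$ minor, and hence a $K_h$ minor, in a finite subgraph.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
We may assume $\eta\le1$.
Put $R_j=R(\eta/2^j)$, and let $\ell$ be the least integer given by Lemma~\ref{lem:config}.
It depends only on $h$ and $\eta$, and it can be found by exhaustive search.

\subparagraph{Algorithm.}
Let $G_1=G$ and $Z=\emptyset$.
For $j=1,\dots,\ell$, perform the following step.
\begin{enumerate}[label=(\arabic*)]
\item Apply Lemma~\ref{lem:cluster} to $G_j$ with accuracy $\eta/2^j$, and add the edges between clusters to $Z$.
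\item Each vertex of $G_j$ stores its tree path to the root of its cluster. It now holds $j$ paths, one from each step so far.
\item In each cluster $Q$, \emph{peel} the vertices of $Q$ that lie on one of the $j$ paths held by the root of $Q$.
\item Obtain $G_{j+1}$ from $G_j$ by removing the edges between clusters and the peeled vertices.
\end{enumerate}
Peeling a vertex does not add its edges to $Z$.

\subparagraph{Round complexity.}
In (2) and (3), at most $b_j=\sum_{i\le j}(R_i+1)$ identifiers are sent down each edge of the current trees.
These trees are disjoint and have bounded depth.
So each of the $\ell$ steps takes $O_{h,\eta}(\log^* n)$ rounds.

\subparagraph{Correctness.}
We have $\mu(Z)\le\sum_j2^{-j}\eta\,\mu(E(G))\le\eta\,\mu(E(G))$.
Every cluster of step $j+1$ is connected in $G_{j+1}$, so it lies in a cluster of step $j$.

Suppose that $G_\ell$ is nonempty.
Then there are clusters $Q_1\supseteq\dots\supseteq Q_\ell$, one from each step.
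Let $v_j$ be the root of $Q_j$, and let $P_{ij}$ be the path from $v_i$ to $v_j$ in the tree of $Q_i$.
Conditions (C1) and (C2) are immediate.
All vertices of $P_{ij}$ in $Q_j$ are peeled in step $j$, so $P_{ij}$ avoids $Q_k$ for every $k>j$.
This gives (C3) and contradicts the choice of $\ell$.

Hence $G_\ell$ is empty.
A cluster $Q$ of step $j$ loses at most $b_j$ vertices by peeling.
The rest of $Q$ is partitioned into clusters of step $j+1$, and all edges between them are in $Z$.
By downward induction on $j$, the graph $(G-Z)[Q]$ has tree-depth at most $b_j+\dots+b_\ell$.
So we may take $D=b_1+\dots+b_\ell$.
\end{proof}

\section{Computing the lists in a constant number of rounds}\label{sec:lists}

In this section we prove Theorem~\ref{thm:lists}.
The basic operation is a vote.
Each vertex in a pool votes for a vertex of its closed neighborhood that dominates the most members of the pool, and only a bounded number of the voters for each candidate stay in the pool.

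One vote may achieve little, because vertices with a common dominator can be drawn to different candidates of larger degree.
Such a candidate, however, usually leads to a vertex with a new dominator.
If this happens $d$ times, we obtain many disjoint connected sets with many neighbors in the dominating set, which Lemma~\ref{lem:sparse}(i) forbids.

\begin{lemma}\label{lem:vote}
For every integer $t\ge1$ there is an integer $C(t)=O_{h,t}(1)$ with the following property.
Let $U_0\supseteq U_1\supseteq\dots\supseteq U_d$ and $X$ be subsets of $V(G)$, let $x(u)\in X\cap N[u]$ for each $u\in U_0$, and put $\deg_i(s)=|N[s]\cap U_i|$.
Suppose that for each $i<d$, every $u\in U_i$ has a vote $a_i(u)\in N[u]$ such that
\begin{itemize}
\item $\deg_i(a_i(u))\ge\deg_i(x(u))$, and
\item for each vertex $s$, at most $t$ members $u$ of $U_{i+1}$ have $a_i(u)=s$.
\end{itemize}
Then $|U_d|\le C(t)\,|X|$.
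\end{lemma}
\begin{proof}
For $0\le k\le d$, a \emph{$k$-probe} is a pair $(K,L)$, where $K\subseteq U_{d-k}$ consists of $k+1$ vertices with distinct values of $x$, and $L\supseteq K$ is a connected set of at most $2k+1$ vertices.
Let $p_k$ be the maximum number of $k$-probes whose sets $L$ are pairwise disjoint.
Then $p_0=|U_d|$.

In a disjoint family of $d$-probes, at most $|X|$ of the sets $L$ meet $X$.
Each of the others has more than $d$ neighbors in $X$.
So $p_d\le2|X|$ by Lemma~\ref{lem:sparse}(i).
It now suffices to prove that $p_k=O_{h,t}(|X|+p_{k+1})$ for each $k<d$.

Take $p_k$ disjoint $k$-probes and put $i=d-k-1$.
In each probe $(K,L)$, choose $u\in K$ maximizing $\deg_i(x(u))$, and call $a=a_i(u)$ the \emph{candidate} of the probe.
Then
\begin{equation}\label{eq:candidate}
\deg_i(a)\ge\deg_i(y)\qquad\text{for all }y\in x(K).
\end{equation}
The chosen vertices $u$ are distinct members of $U_{i+1}$, so each vertex is the candidate of at most $t$ probes.
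We count the probes in three cases.

\smallskip\noindent
\emph{Case 1: $\deg_i(a)\le4\rho d$.}
Then $u\in N[y]\cap U_i$ for a vertex $y=x(u)$ of $X$ with $\deg_i(y)\le4\rho d$.
There are at most $4\rho d|X|$ such probes.

\smallskip\noindent
\emph{Case 2: $\deg_i(a)>4\rho d$, and at least half of the vertices $v\in N[a]\cap U_i$ have $x(v)\in x(K)$.}
Since $|K|\le d$, there is $y\in x(K)$ such that $N[a]$ contains at least $\deg_i(a)/(2d)$ vertices of $N[y]\cap U_i$.
By~\eqref{eq:orient} and~\eqref{eq:candidate}, the number of vertices $v\in N[y]\cap U_i$ with $a\in N^+[v]$ is at least
\[
\frac{\deg_i(a)}{2d}-\rho\ge\frac{\deg_i(a)}{4d}\ge\frac{\deg_i(y)}{4d}>0.
\]
The sets $N^+[v]$ with $v\in N[y]\cap U_i$ have total size at most $(\rho+1)\deg_i(y)$.
So each $y\in X$ arises for at most $4d(\rho+1)$ candidates, and there are at most $4d(\rho+1)t|X|$ such probes.

\smallskip\noindent
\emph{Case 3: neither of the above holds.}
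Then more than $2\rho d>\rho$ vertices $v\in N[a]\cap U_i$ have $x(v)\notin x(K)$.
By~\eqref{eq:orient}, we can choose one with $a\in N^+[v]$.
The pair $(K\cup\{v\},L\cup\{a,v\})$ is a $(k+1)$-probe.
A vertex of $G$ lies in at most one old set $L$, plays the role of $a$ at most $t$ times, and plays the role of $v$ at most $(\rho+1)t$ times.
Each enlarged set has at most $2d+1$ vertices.
Choosing disjoint enlarged sets greedily shows that there are at most $(2d+1)(1+(\rho+2)t)\,p_{k+1}$ such probes.

\smallskip
Adding the three bounds completes the proof.
\end{proof}

We apply the vote recursively inside the set of voters for each candidate.
If many of these voters survive the recursive call, then by Lemma~\ref{lem:vote} they are hard to dominate without their common neighbors.
These common neighbors then become their list.

\begin{proof}[Proof of Theorem~\ref{thm:lists}]
Put $t_d=2d$.
For $k=d-1,\dots,0$, put $C_k=C(t_{k+1})$ and $t_k=2\gamma d\,C_k$.

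\subparagraph{Algorithm.}
The procedure $\Sieve(B,W)$ takes a list $B$ of $k\le d$ distinct vertices and a set $W$ such that $B\subseteq N[u]$ for all $u\in W$.
We call $k$ the \emph{depth} of the call.
The procedure returns a subset of $W$ and fixes the list $A_u$ of every other $u\in W$.
We write $Bs$ for the list $B$ followed by $s$.
\begin{enumerate}[label=(\arabic*)]
\item If $k=d$, return $W$.
\item Every $u\in W$ with $N[u]=B$ sets $A_u=B$. Let $U_0$ be the rest of $W$.
\item For $i=0,\dots,d-1$, do the following.
\begin{itemize}
\item Each $u\in U_i$ votes for a vertex $s\in N[u]\setminus B$ maximizing $|N[s]\cap U_i|$.
\item For each $s$ whose set $W_s$ of voters is nonempty, let $W'_s=\Sieve(Bs,W_s)$.
\item If $|W'_s|>t_{k+1}$, then this recursive call is \emph{abundant}, and every $u\in W'_s$ sets $A_u=Bs$.
\item Let $U_{i+1}$ be the union of the sets $W'_s$ returned by the calls that are not abundant.
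\end{itemize}
\item Return $U_d$.
\end{enumerate}
For each $j\ge0$, let $V_j=\{u:2^j\le c(u)<2^{j+1}\}$.
We run $\Sieve(\emptyset,V_j)$ for all $j$ in parallel, and the returned vertices take the empty list.

\subparagraph{Round complexity.}
The \emph{position} of a call of depth $k$ is the sequence of the $k$ loop indices that lead to it.
There are $O_h(1)$ positions, and we run all calls with the same position simultaneously.
Their sets $W$ are pairwise disjoint, and each call is identified by its pair $(j,B)$.

For a vote, each vertex in a pool sends its pair $(j,B)$ to its neighbors.
A vertex $s$ answers each neighbor with the number of pool members in $N[s]$ that have the same pair.
The last vertex $s$ of a list $Bs$ sees all of $W_s$, so it can count $W'_s$ and announce whether the call is abundant.
Each of these operations takes $O_h(1)$ rounds.

\subparagraph{Correctness.}
Let $X$ be a dominating set, and fix $x(u)\in X\cap N[u]$ for every vertex $u$.
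Call $u$ \emph{bad} if $A_u\cap X=\emptyset$.
Let $X_j=\{y\in X:w(y)\ge2^j\}$.
By the definition of the price, $x(u)\in X_j$ for every $u\in V_j$.

\begin{claim}\label{claim:bad}
The number of bad vertices in $V_j$ is at most $\kappa'|X_j|$, where $\kappa'=C_0+2\gamma\sum_{k=1}^{d-1}d^kC_k$.
\end{claim}
\begin{clproof}
We consider only the calls made for $V_j$.
Let $\Sieve(B,W)$ be a call of depth $k<d$ with $B\cap X=\emptyset$, and let $W'$ be the set it returns.
Each voter $u$ is allowed to vote for $x(u)$.
So Lemma~\ref{lem:vote} applies with $x(W)$ in place of $X$ and with $t=t_{k+1}$, and it gives
\begin{equation}\label{eq:return}
|W'|\le C_k\,|x(W)|.
\end{equation}
In particular, at most $C_0|X_j|$ vertices of $V_j$ take the empty list.

A vertex that fixes its list in step (2) is not bad, because $X$ is dominating.
In a call of depth $d$, Lemma~\ref{lem:sparse}(i) gives $|W\setminus B|\le d$.
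So $|W|\le t_d$, and the call is not abundant.
It remains to count the vertices returned by abundant calls of depth $k\in[d-1]$ whose lists avoid $X$.

Fix one of the $d^k$ positions of depth $k$.
Let $(B_1,W_1),\dots,(B_q,W_q)$ be the calls of this kind at that position, and put $\Sigma=\sum_{r=1}^q|x(W_r)|$.
By~\eqref{eq:return} and abundance, $|x(W_r)|>t_k/C_k=2\gamma d$ for each $r$.
Hence $\gamma dq\le\Sigma/2$.

For $u\in W_r$, let $R(u)=B_r\cup\{x(u)\}$.
This is well defined because the sets $W_r$ are disjoint, and it is a subset of $N[u]$ of size at most $d$.
The $\Sigma$ lists $B_ry$ with $y\in x(W_r)$ are distinct, and each consists of distinct vertices.
By Lemma~\ref{lem:sparse}(ii) with $Y=X_j\cup B_1\cup\dots\cup B_q$,
\[
\Sigma\le\gamma(|X_j|+dq)\le\gamma|X_j|+\Sigma/2.
\]
So $\Sigma\le2\gamma|X_j|$.
By~\eqref{eq:return}, these calls return at most $2\gamma C_k|X_j|$ vertices in total.
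Summing over all positions proves the claim.
\end{clproof}

By the claim, the total price of the bad vertices is at most
\[
\sum_{j\ge0}2^{j+1}\kappa'|X_j|=\kappa'\sum_{y\in X}\ \sum_{j\ge0\,:\,2^j\le w(y)}2^{j+1}\le4\kappa'\,w(X).
\]
Thus the theorem holds with $\kappa=4\kappa'$.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

The only step of our algorithms whose length grows with $n$ is the coloring in Lemma~\ref{lem:cluster}.
If the clusters instead choose their marks at random, the cost bound in that lemma holds in expectation.
Theorems~\ref{thm:main} and~\ref{thm:meta} then hold with a constant number of rounds, where the output is always feasible and the ratio holds in expectation.

Our dependence on $\varepsilon$ comes mainly from the compactness argument in Lemma~\ref{lem:config}.
Even a good explicit bound there would leave the large tables of Lemma~\ref{lem:exact}.
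A polynomial dependence, as in Theorem~\ref{thm:chang}, seems to need a different way of solving the clusters.

\begin{question}
For fixed $h$, can the problems in Theorem~\ref{thm:main} be solved in $\varepsilon^{-O(1)}\log^* n$ \CONGEST{} rounds?
\end{question}

In the \LOCAL{} model, unweighted dominating sets have constant-round, constant-factor approximations on every class of bounded expansion~\cite{KSV}.
Our proof of Lemma~\ref{lem:vote} does not extend to these classes, because the radius of the sets it contracts grows with the density bound $\rho$.

\begin{question}
Does Theorem~\ref{thm:constant} hold for every class of bounded expansion?
\end{question}

\end{document}
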